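\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A short proof of the Conlon--Fox--Pham theorem\\ on monochromatic subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conlon, Fox and Pham proved that, however the positive integers are split into two classes, the subset sums of one class have upper logarithmic density at least $(2+\sqrt3)/4$, and that this constant is sharp. We give a short, elementary and self-contained proof. The same argument gives the sharp constant for any number of classes, confirming their conjecture.
\end{abstract}

\section{Introduction}

The \emph{upper logarithmic density} of a set $S$ of integers is
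\[
\bar d_\ell(S)=\limsup_{x\to\infty}\frac{1}{\log x}\sum_{s\in S,\ 1\le s\le x}\frac1s .
\]
For $A\subseteq\mathbb N=\{1,2,\dots\}$, let $\Sigma(A)$ be the set of sums of finite subsets of $A$, including the empty sum $0$. We study the constants
\[
c_r=\inf_{\mathbb N=A_1\sqcup\cdots\sqcup A_r}\ \max_{i\in[r]}\ \bar d_\ell(\Sigma(A_i)),
\]
where $[r]=\{1,\dots,r\}$. The problem of finding $c_2$ was raised by Erd\H os~\cite{Er82,Er82a} and solved by Conlon, Fox and Pham~\cite{CFP22}. Their main theorem consists of the upper bound in the following result for all $r\ge2$ and the lower bound for $r=2$. They left the lower bound for $r\ge3$ as a conjecture, and we know of no earlier proof of it.

\begin{thm}\label{thm:main}
Let $r\ge2$ and let $b_0$ be the unique root of $b^r-2rb+r-1$ in $(1,\infty)$. Then $c_r$ equals
\[
\gamma_r:=\left(1-\frac1{2b_0}\right)\left(1+\frac1{2rb_0-r}\right).
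\]
In particular, $c_2=(2+\sqrt3)/4$.
\end{thm}

The lower bound in~\cite{CFP22} is proved in two stages. The first finds long intervals of monochromatic subset sums at every scale, using Mertens' theorem and a deep result on progressions in subset sums from~\cite{CFP21} or~\cite{SV}. The second turns these intervals into a density bound, by applying Brouwer's fixed-point theorem to a carefully constructed map of a planar convex set. We keep the two stages but replace both arguments. The first becomes a repeated use of the pigeonhole principle and the second a single counting inequality. No result from the literature is needed.

Apart from the pigeonhole principle and calculus, we use only the estimate
\begin{equation}\label{eq:harm}
\sum_{u\le n\le v}\frac1n=\log v-\log u+O(1)\qquad(1\le u\le v),
\end{equation}
which is unaffected by omitting an endpoint.

We first dispose of the upper bound. Here the argument is that of~\cite{CFP22}, which extends a construction of Erd\H os. For $b>1$, put
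\[
\delta_r(b)=\frac{1-1/(2b)}{1-b^{-r}},\qquad\text{so that}\qquad
\delta_r'(b)=\frac{b^r-2rb+r-1}{2b^{r+2}(1-b^{-r})^2}.
\]
The numerator of $\delta_r'$ is convex on $[1,\infty)$, is negative at $1$ and tends to infinity. It therefore has exactly one root $b_0>1$, and $\delta_r$ is smallest there. Since $b_0^r-1=2rb_0-r$, we have $\delta_r(b_0)=\gamma_r$. Writing $z=1/b$, we conclude that
\begin{equation}\label{eq:gamma}
\gamma_r=\inf_{0\le z<1}\frac{1-z/2}{1-z^r}.
\end{equation}
For $r=2$, we find $b_0=2+\sqrt3$ and $\gamma_2=(2+\sqrt3)/4$.

Now take $b=b_0$, give each $n\ge2$ the color $\lfloor\log_b\log n\rfloor$ modulo $r$ and color $1$ arbitrarily. A sum of distinct positive integers with largest term $n$ lies between $n$ and $n^2$. So if $s\ge2$ is a subset sum of color $i$, then $\log s$ lies in
\[
U=\bigcup_{k\in\mathbb Z,\ k\equiv i\ (\mathrm{mod}\ r)}[b^k,2b^{k+1}].
\]
These real intervals are disjoint, since $b^r=2b+(r-1)(2b-1)>2b$. The proportion of $[0,t]$ covered by $U$ is largest when $t$ is one of their right endpoints, where it equals $(1-\frac1{2b})\sum_{j\ge0}b^{-rj}=\gamma_r$. For large $t$, only $O(\log t)$ of the intervals meet $[\log2,t]$. By~\eqref{eq:harm}, the reciprocals of the positive subset sums of color $i$ up to $e^t$ therefore add up to at most $\gamma_rt+O(\log t)$. Hence $c_r\le\gamma_r$.

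The rest of the paper proves that $c_r\ge\gamma_r$. From now on, intervals consist of integers, and the \emph{length} of an interval is its number of elements.

\section{Long intervals of subset sums in one color}

The only fact about subset sums needed for the lower bound is the following.

\begin{lem}\label{lem:key}
For every partition $\mathbb N=A_1\sqcup\cdots\sqcup A_r$, there is a constant $C$ such that, for every sufficiently large $y$, one of the sets $\Sigma(A_i)$ contains the interval $[C\sqrt y\log y,\,y]$.
\end{lem}

We will start with an interval of constant length and repeatedly stretch it by a constant factor, spending two new summands each time. Lengthening a progression by means of pairs with a suitable difference is a known device: it is used in the work of Galil and Margalit~\cite{GM} and of Chen, Mao and Zhang~\cite{CMZ} on dense subset sum algorithms. It is especially easy to use here, because we can fix a starting interval for each relevant color before choosing $y$, so that no divisibility questions arise during the stretching.

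The starting intervals come from the next lemma. Its proof combines a progression with a full set of residues, as is customary in the study of complete sequences (see, for example,~\cite{F}). A set has \emph{density zero} if it has $o(N)$ elements in $[N]$.

\begin{lem}\label{lem:seed}
For every $A\subseteq\mathbb N$, either $\Sigma(A)$ contains arbitrarily long intervals or there is $d\ge1$ such that $\{a\in A: a\equiv1\pmod d\}$ has density zero.
\end{lem}

\begin{proof}
Suppose that the second alternative fails. Then $A$ does not have density zero, so the gaps between its consecutive elements do not tend to infinity. Hence, for some $d\ge1$, there are infinitely many pairs $\{a,a+d\}\subseteq A$. By our assumption, we can also choose a set $B$ of $d$ elements of $A$, each congruent to $1$ modulo $d$. Then $\Sigma(B)$ meets every residue class modulo $d$. Let $s=\max\Sigma(B)$.

Given $k$, choose $k$ of the pairs, disjoint from each other and from $B$. The sums formed by taking one element from each pair are $x,x+d,\dots,x+kd$ for some $x$. For any $n\in[x+s,x+kd]$, pick $u\in\Sigma(B)$ with $n-u\equiv x\pmod d$. Then $n-u$ is one of these sums, so $n\in\Sigma(A)$. As $k$ is arbitrary, the first alternative holds.
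\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Call a class $A_i$ \emph{good} if $\Sigma(A_i)$ contains arbitrarily long intervals. Lemma~\ref{lem:seed} gives a modulus $d$ for each class that is not good. Let $q$ be the product of these moduli (with $q=1$ if there are none) and put $\eta=1/(3qr)$. In each good class, fix a finite subset, its \emph{seed}, whose subset sums contain an interval of length at least $4/\eta$. Implied constants below depend only on $\eta$ and the seeds.

Let $y$ be large and put $N=\lceil2\sqrt y/\eta\rceil$. All but $o(N)$ of the integers in $[N]$ that are congruent to $1$ modulo $q$ lie in good classes. So there is a good class $A_i$ for which $A=A_i\cap[N]$ has at least $2\eta N$ elements. Since $N$ is large, $A$ contains the seed of $A_i$.

Suppose that $B\subseteq A$ has at most $\eta N$ elements and that $\Sigma(B)$ contains an interval $I$ of length $L$, where $4/\eta\le L\le N$. Cover $[N]$ by at most $2N/L$ intervals of length $L$. One of them contains at least $\eta L/2$ elements of $A\setminus B$. The smallest and largest of these elements, $a$ and $a'$, satisfy
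\[
\eta L/4\le\eta L/2-1\le a'-a<L.
\]
Thus $(I+a)\cup(I+a')$ is an interval of length at least $(1+\eta/4)L$ contained in $\Sigma(B\cup\{a,a'\})$.

Starting from the seed, repeat this step until the length is at least $N$. This takes $O(\log N)$ steps, each adding two elements, so the condition $|B|\le\eta N$ holds throughout. We end with a set $B\subseteq A$ of size $O(\log N)$ and an interval $I\subseteq\Sigma(B)$ of length at least $N$.

Finally, let $a_1,\dots,a_m$ be the elements of $A\setminus B$, so that $m\ge\eta N$. The translates $I+a_1+\cdots+a_j$ with $0\le j\le m$ all lie in $\Sigma(A)$, and their union is an interval because each $a_j$ is at most $N$. This interval begins at $\min I\le N|B|=O(\sqrt y\log y)$ and extends at least as far as $a_1+\cdots+a_m\ge m^2/2\ge y$.
\end{proof}

\begin{remark}
The last paragraph is an observation of Graham~\cite{G}, which serves the same purpose in~\cite{CFP22}, and our restriction to $1$ modulo $q$ takes the place of the sieve by small primes used there. Lemma~\ref{lem:key} is weaker than \cite[Lemma~2]{CFP22}, which has no factor $\log y$ and whose constants depend only on $r$. Neither loss affects logarithmic density.
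\end{remark}

\section{Proof of the lower bound for $c_r$}

The remaining step has nothing to do with subset sums, so we state it for arbitrary sets. It is in the spirit of the lower bounds for searching on $r$ rays, where an arbitrary strategy is compared with a geometric one (see Gal~\cite{Gal}).

\begin{lem}\label{lem:cover}
Let $0<\theta<1$ and let $S_1,\dots,S_r$ be sets of integers such that, for every sufficiently large integer $y$, some $S_i$ contains $[y^\theta,y]$. Then
\[
\max_{i\in[r]}\bar d_\ell(S_i)\ge\inf_{0\le z<1}\frac{1-\theta z}{1-z^r}.
\]
\end{lem}

\begin{proof}
The infimum is at most $1$, so we may assume that each $S_i$ omits infinitely many positive integers. Fix any $c>\max_i\bar d_\ell(S_i)$. By the \emph{weight} of a finite set of positive integers we mean the sum of the reciprocals of its elements. Choose an integer $y_0\ge2$ such that, for every integer $y\ge y_0$, some $S_i$ contains $[y^\theta,y]$ and every $S_i\cap[y]$ has weight at most $c\log y$.

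For $n=1,2,\dots$, choose a color $\alpha(n)\in[r]$ with $[y_{n-1}^\theta,y_{n-1}]\subseteq S_{\alpha(n)}$, and let $y_n$ be the first integer after $y_{n-1}$ that is not in $S_{\alpha(n)}$. Then
\[
I_n:=[y_{n-1}^\theta,y_n)\subseteq S_{\alpha(n)}.
\]
Intervals of the same color are disjoint. Indeed, if $m<n$ and $\alpha(m)=\alpha(n)$, then $y_m<y_n$ and $y_m\notin I_n$, so $I_n$ lies to the right of $y_m$, while $I_m$ lies to its left.

Put $t_n=\log y_n$ and $T_n=t_1+\cdots+t_n$. For $n>r$, we estimate the sum $W_n$ of the weights of $I_1,\dots,I_n$ in two ways. First, $t_n\to\infty$ implies $n=o(T_n)$, so~\eqref{eq:harm} gives
\[
W_n=\sum_{m=1}^n\bigl(t_m-\theta t_{m-1}+O(1)\bigr)=T_n-\theta T_{n-1}+o(T_n).
\]
Second, group $I_1,\dots,I_n$ by color. If the last of them with color $i$ is $I_k$, then those with color $i$ are disjoint subsets of $S_i\cap[y_k]$, so they contribute at most $ct_k$ to $W_n$. Different colors have different last indices $k$, and the $t_k$ are positive and increasing. Therefore
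\begin{equation}\label{eq:count}
W_n\le c\,(t_n+t_{n-1}+\cdots+t_{n-r+1})=c\,(T_n-T_{n-r}).
\end{equation}
Comparing the two estimates, we obtain
\[
1-\theta\,\frac{T_{n-1}}{T_n}\le c\left(1-\frac{T_{n-r}}{T_n}\right)+o(1).
\]

Let $z=\liminf_{n\to\infty}T_{n-1}/T_n\in[0,1]$. Since $T_{n-r}/T_n$ is a product of $r$ consecutive ratios $T_{j-1}/T_j$, it is at least $z^r-o(1)$. Passing to a subsequence along which $T_{n-1}/T_n\to z$, we get
\[
1-\theta z\le c\,(1-z^r).
\]
The left side is positive, so $z<1$ and $c\ge(1-\theta z)/(1-z^r)$. As $c>\max_i\bar d_\ell(S_i)$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound remains. Let $\mathbb N=A_1\sqcup\cdots\sqcup A_r$ and $1/2<\theta<1$. By Lemma~\ref{lem:key}, the sets $S_i=\Sigma(A_i)$ satisfy the hypothesis of Lemma~\ref{lem:cover}. For $0\le z<1$, we have
\[
1-\theta z=2(1-\theta)(1-z/2)+(2\theta-1)(1-z)\ge2(1-\theta)(1-z/2).
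\]
So Lemma~\ref{lem:cover} and~\eqref{eq:gamma} give $\max_i\bar d_\ell(\Sigma(A_i))\ge2(1-\theta)\gamma_r$. Letting $\theta$ decrease to $1/2$ shows that $c_r\ge\gamma_r$.
\end{proof}

\section{Concluding remarks}

Conlon, Fox and Pham~\cite[Section~4]{CFP22} note that their method appears to extend to $r\ge3$ if the colors of the successive intervals are assumed to repeat cyclically. Inequality~\eqref{eq:count} is the reason that we need no such assumption. In whatever order the colors appear, their last occurrences among $I_1,\dots,I_n$ have distinct indices, and the resulting bound on $W_n$ is largest when these indices are $n,n-1,\dots,n-r+1$. This is exactly what happens in the cyclic case.

\begin{thebibliography}{99}

\bibitem{CMZ} L. Chen, Y. Mao and G. Zhang, Long arithmetic progressions in sumsets and subset sums: constructive proofs and efficient witnesses, arXiv:2503.19299.

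\bibitem{CFP21} D. Conlon, J. Fox and H. T. Pham, Subset sums, completeness and colorings, arXiv:2104.14766.

\bibitem{CFP22} D. Conlon, J. Fox and H. T. Pham, The upper logarithmic density of monochromatic subset sums, \emph{Mathematika} \textbf{68} (2022), arXiv:2105.15195.

\bibitem{Er82} P. Erd\H os, Miscellaneous problems in number theory, \emph{Congr. Numer.} \textbf{34} (1982), 25--45.

\bibitem{Er82a} P. Erd\H os, Some new problems and results in number theory, in \emph{Number Theory (Mysore, 1981)}, Lecture Notes in Math. 938, Springer, 1982, 50--74.

\bibitem{F} J. Folkman, On the representation of integers as sums of distinct terms from a fixed sequence, \emph{Canad. J. Math.} \textbf{18} (1966), 643--655.

\bibitem{Gal} S. Gal, \emph{Search Games}, Academic Press, 1980.

\bibitem{GM} Z. Galil and O. Margalit, An almost linear-time algorithm for the dense subset-sum problem, \emph{SIAM J. Comput.} \textbf{20} (1991), 1157--1189.

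\bibitem{G} R. L. Graham, Complete sequences of polynomial values, \emph{Duke Math. J.} \textbf{31} (1964), 275--285.

\bibitem{SV} E. Szemer\'edi and V. Vu, Long arithmetic progressions in sumsets: thresholds and bounds, \emph{J. Amer. Math. Soc.} \textbf{19} (2006), 119--169.

\end{thebibliography}

\end{document}
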